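\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\hM}{\widehat M}
\newcommand{\tM}{\widetilde M}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[$L^p$ holomorphic forms and fundamental groups]
{On $L^p$ holomorphic forms and fundamental groups of compact K\"ahler manifolds}
\author{Claude}
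\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hM$ be a Galois covering of a compact K\"ahler manifold of dimension $n$,
and let $1\le k<n$. When the K\"ahler form has a bounded primitive on $\hM$, we
prove a Lelong type inequality for closed positive forms in which volume takes
the place of radius. It follows that $\hM$ has no nonzero closed holomorphic
$k$-form in $L^p$ for $p\le 2n/k$. This range is optimal and does not depend on
the size of the primitive. For a primitive of linear growth, vanishing holds up
to some exponent $p>2$. In degree one no primitive is needed: if the universal
covering has a nonzero closed holomorphic $1$-form in $L^p$ with $p<2n$, then
the fundamental group is not generically large.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vanishing theorems on infinite coverings owe much of their interest to the
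following problem.

\begin{conjecture}[Hopf]\label{hopf}
A closed Riemannian manifold $M$ of dimension $2n$ with nonpositive sectional
curvature satisfies $(-1)^n\chi(M)\ge0$. The inequality is strict when the
curvature is negative.
\end{conjecture}

\noindent By Atiyah's index theorem, the weak inequality holds once the
universal covering has no $L^2$ harmonic forms outside the middle degree. Singer
conjectured this vanishing, and Choi \cite{Cho26} recently proved it for
aspherical manifolds whose fundamental group virtually embeds in a right-angled
Artin group. For a compact K\"ahler manifold $(M,\omega)$, Gromov \cite{Gro91}
proved it when $\omega$ has a bounded primitive on the covering (the
\emph{K\"ahler hyperbolic} case). Jost--Zuo \cite{JZ00} and Cao--Xavier
\cite{CX01} allowed a primitive of linear growth (the \emph{K\"ahler
non-elliptic} case). Chen and Yang \cite{CY17} then obtained such primitives
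from a radial isoperimetric inequality for $\pi_1(M)$.

The K\"ahler results all concern the exponent $2$. Gromov's spectral gap lets
one raise the exponent a little, by an amount that depends on the primitive and
on the volume growth of the covering. In the non-elliptic case there need not be
a gap at all. The model case leaves much more room. On the unit ball of $\C^n$
with the metric $-dd^c\log(1-|z|^2)$, the volume density is
$(1-|z|^2)^{-n-1}$ and $|dz_1\wedge\dots\wedge dz_k|^2\le C(1-|z|^2)^k$. Hence
\begin{equation}\label{ball}
dz_1\wedge\dots\wedge dz_k\in L^p\qquad\text{for all } p>2n/k .
\end{equation}

\begin{question}\label{que}
Let $\hM$ be a Galois covering of a compact K\"ahler manifold of dimension $n$,
and let $1\le k<n$. Can $\hM$ carry a nonzero closed holomorphic $k$-form with
better integrability than in \eqref{ball}?
\end{question}

Throughout, $\hM$ is connected with deck group $G$, the lifted K\"ahler form is
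again called $\omega$, and $\vol(E)=\int_E\omega^n$. Growth is measured by the
distance to a fixed point $x_0\in\hM$.

\begin{definition}
A smooth real $(k,k)$-form $T$ is \emph{positive} if its product with any $n-k$
positive $(1,1)$-forms is nonnegative. Its \emph{mass} on a Borel set $E$ is
$\|T\|(E)=\int_E T\wedge\omega^{n-k}$.
\end{definition}

\noindent In $\C^n$, Lelong's inequality says that the mass of a nonzero closed
positive $(k,k)$-form on large balls is at least a constant times $r^{2n-2k}$.
This is the power $1-k/n$ of their volume. The second formulation turns out to
hold on every K\"ahler hyperbolic covering, provided that balls are replaced by
better sets.

\begin{theorem}\label{t1}
Suppose that $\omega$ has a bounded primitive on $\hM$, and let $K\subset\hM$ be
compact. There is a constant $C$ with the following property. For each $V\ge C$
there is an open set $\Omega\supset K$ with $\vol(\Omega)\le V$ such that
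\begin{equation}\label{lelong}
\|T\|(\Omega)\ \ge\ C^{-1}\,V^{1-k/n}\,\|T\|(K)
\end{equation}
for all $1\le k<n$ and all smooth closed positive $(k,k)$-forms $T$ on $\hM$.
\end{theorem}

\noindent The proof has three steps.
\begin{enumerate}
\item[(i)] Let $u$ be the largest nonpositive $\omega$-plurisubharmonic function
lying below an obstacle of depth $A$ over $K$. It has compact support. A count
of Monge--Amp\`ere mass shows that $\Omega=\{u<0\}$ has volume $O(A^n)$, however
fast $G$ grows.
\item[(ii)] Replacing $\omega$ by $\omega+dd^cu$ does not increase the mass of a
closed positive form on $\Omega$.
\item[(iii)] A bounded primitive gives a chain of Hardy inequalities. They show
that the new mass is at least a constant times $A^{n-k}\|T\|(K)$.
\end{enumerate}
Only step (iii) uses the primitive. Varying that step, we obtain the following
answer to Question \ref{que}.

\begin{theorem}\label{t2}
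Let $1\le k<n$, and let $\alpha$ be a closed holomorphic $k$-form in $L^p(\hM)$.
Then $\alpha=0$ in each of the following cases.
\begin{enumerate}
\item $\omega$ has a bounded primitive on $\hM$, and $p\le 2n/k$.
\item $\omega$ has a primitive of linear growth on $\hM$, and $p\le p_0$, where
$p_0>2$ is a constant depending on $\hM$.
\item $\hM$ has a smooth plurisubharmonic function $w$ that is strictly
plurisubharmonic at one point, and either $w$ is bounded above and $p\le 2n/k$,
or $w$ has at most logarithmic growth and $p<2n/k$.
\end{enumerate}
\end{theorem}

\noindent By \eqref{ball}, the exponent $2n/k$ cannot be raised in (1) or (3).
Case (3) applies to compact quotients of bounded domains, with $w=|z|^2$. It also
applies to the universal covering of a compact K\"ahler manifold of nonpositive
sectional curvature, with $w=\log(1+d(x_0,\cdot)^2)$; see \cite{GW79}.

In degree one the form itself supplies the function $w$, unless the covering is
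swept out by compact subvarieties. Recall from \cite{Kol95} that $\pi_1(M)$ is
\emph{generically large} if no compact analytic subvariety of positive dimension
passes through a very general point of the universal covering $\tM$.

\begin{theorem}\label{t3}
Let $M$ be a compact K\"ahler manifold of dimension $n\ge2$ with generically
large fundamental group. Then every closed holomorphic $1$-form in $L^p(\tM)$
with $p<2n$ is zero.
\end{theorem}

\noindent For $p=2$ this follows from Gromov's theorem on K\"ahler groups
\cite{Gro89,ABR92}. The exponent $2n$ is again optimal.

Call a unitary representation $(\sigma,\cH)$ of $G$ \emph{of type $\ell^p$} if,
for a dense set of $v\in\cH$, the function $g\mapsto\langle\sigma(g)v',v\rangle$
lies in $\ell^p(G)$ for every $v'\in\cH$. The regular representation is of type
$\ell^2$.

\begin{corollary}\label{c1}
Let $M$ be as in Theorem \ref{t3}, and let $\sigma$ be a unitary representation
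of $\pi_1(M)$ of type $\ell^p$ with $2\le p<2n$. Then the reduced cohomology
$\overline H^1(\pi_1(M),\sigma)$ vanishes.
\end{corollary}

\noindent For lattices in $\mathrm{SU}(n,1)$, a threshold of this kind at $2n$
is known from representation theory; see Shalom \cite{Sha00}. Corollary \ref{c1}
assumes no ambient Lie group.

Chen and Yang ask in \cite{CY17} whether their results remain true under the
usual quadratic isoperimetric inequality. They do, for an elementary reason
(Proposition \ref{radial}). Thus Theorem \ref{t2}(2) applies to all groups with
at most quadratic Dehn function, including $\mathrm{CAT}(0)$ and automatic
groups.

\begin{corollary}\label{c2}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. Suppose that
$\omega$ is exact on $\tM$ and that the Dehn function of $\pi_1(M)$ is at most
quadratic. Then $(-1)^n\chi(M)\ge0$, and there is $p_0>2$ such that $\tM$ has no
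nonzero closed holomorphic $k$-form in $L^{p_0}$ for $1\le k<n$.
\end{corollary}

\begin{remark}
These results do not settle Conjecture \ref{hopf} or Singer's conjecture. They
sharpen the holomorphic part of the K\"ahler vanishing theorems. Step (ii) needs
positivity, so the method does not apply to harmonic forms of mixed type.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The envelopes in step (i) belong to
Bedford--Taylor theory \cite{BT82}. They are close to the Hele-Shaw envelopes of
Ross and Witt Nystr\"om \cite{RW15}, and their use recalls the mass concentration
of Demailly and P\u aun \cite{DP04}. Step (iii) combines Gromov's use of the
primitive with an iteration like that of B\l ocki \cite{Blo93}. The cut-off in
the linear case follows \cite{JZ00,CX01}. The idea of finding compact fibres by
Fubini's theorem comes from \cite{Gro89,ABR92}.
\end{remark}

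Section \ref{bounded} constructs the sets $\Omega$ and treats bounded
primitives. Section \ref{general} completes the proof of Theorem \ref{t2} and
proves Theorem \ref{t3} and Corollary \ref{c1}. Section \ref{quadratic} compares
the two isoperimetric inequalities and proves Corollary \ref{c2}.

\section{Bounded primitives}\label{bounded}

We normalize $d^c$ so that $dd^c=i\partial\bar\partial$. A function $u$ is
\emph{$\omega$-psh} if its sum with a local potential of $\omega$ is
plurisubharmonic, and we then write $\omega_u=\omega+dd^cu$.

For bounded $\omega$-psh functions we use the calculus of Bedford and Taylor
\cite{BT82}; see also \cite{GZ17}. Wedge products of the currents $\omega_u$
with closed positive forms are well defined, closed and positive, and they are
continuous under decreasing limits. Integration by parts, the Cauchy--Schwarz
inequality, the comparison principle and the Chern--Levine--Nirenberg inequality
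all hold. The constant $C$ may change from line to line, but it never depends on
$A$, $V$ or $T$.

Each hypothesis in Theorem \ref{t2} forces $\hM$ to be noncompact, and we assume
this from now on. Using a $G$-equivariant partition of unity, choose a smooth
function $\rho\ge1$ with
\[
|\rho-d(x_0,\cdot)|+|d\rho|+|\nabla d\rho|\le C .
\]
Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. Let $L\subset\hM$ be compact. If $C_1$ is large enough,
then for every $A\ge1$ the function
\begin{equation}\label{sub}
s_A=-2A\,\eta(\rho/r_A),\qquad r_A=C_1A,
\end{equation}
equals $-2A$ on $L$ and is $\omega$-psh, because $|dd^cs_A|\le CA/r_A$. It
vanishes on $\{\rho\ge 2r_A\}$.

The next two lemmas hold on any covering. Let $\varphi$ be a continuous function
supported in $L$ with $-A\le\varphi\le0$. Put
\begin{equation}\label{env}
u=\sup\{v:\ v\text{ is $\omega$-psh and } v\le\varphi\},\qquad \Omega=\{u<0\}.
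\end{equation}

\begin{lemma}\label{l1}
The function $u$ is $\omega$-psh, has compact support, and satisfies
$-A\le u\le\varphi$. The set $\Omega$ is open, and $\vol(\Omega)\le CA^n$ with
$C$ depending only on $\hM$ and $L$.
\end{lemma}

\begin{proof}
The constant $-A$ and the function $s_A$ are both admissible in \eqref{env}.
Since $\varphi$ is continuous, the upper semicontinuous regularization of $u$ is
admissible too, so it equals $u$. Hence $u$ is $\omega$-psh, $\Omega$ is open,
and $\max(-A,s_A)\le u\le\varphi\le 0$. In particular $u$ has compact support.

By the usual balayage argument \cite{BT82}, the measure $\omega_u^n$ vanishes on
the open set $\{u<\varphi\}$. This set contains $\Omega\setminus L$. The
comparison principle, applied to $u$ and $0$, now gives
\[
\vol(\Omega)\le\int_\Omega\omega_u^n\le\int_L\omega_u^n .
\]
As $|u|\le A$, the last integral is at most $CA^n$ by the
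Chern--Levine--Nirenberg inequality.
\end{proof}

\begin{lemma}\label{l2}
Let $T$ be a smooth closed positive $(k,k)$-form, and let $1\le j\le n-k$. Then
\[
\int_\Omega T\wedge\omega_u^{\,j}\wedge\omega^{n-k-j}\ \le\ \|T\|(\Omega).
\]
\end{lemma}

\begin{proof}
Write $R=T\wedge\omega^{n-k-j}$ and $Z=\{u=0\}$. Since $u$ has compact support,
Stokes' theorem gives $\int_{\hM}R\wedge(\omega_u^j-\omega^j)=0$. It is therefore
enough to prove the inequality of measures
\begin{equation}\label{contact}
R\wedge\omega_u^j\ \ge\ \mathbf 1_Z\,R\wedge\omega^j .
\end{equation}

This is a local statement. In a chart write $\omega=dd^c\psi$, and let a
subscript $\varepsilon$ denote convolution with a standard radial mollifier at
scale $\varepsilon$. Let $x\in Z$ be a point of Lebesgue density one for $Z$. For
a fixed large $C$ and small $\varepsilon$, the functions
\[
q^\varepsilon(z)=\varepsilon^{-2}u(x+\varepsilon z)+C|z|^2
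\]
are plurisubharmonic on $\{|z|<2\}$. They are uniformly bounded above and vanish
at $0$, so they form a relatively compact family in $L^1_{\rm loc}$. They
converge in measure to $C|z|^2$, because $x$ is a density point of $Z$. Thus
$\varepsilon^{-2}u(x+\varepsilon z)\to0$ in $L^1_{\rm loc}$. Moving the two
derivatives onto the mollifier, we get $dd^cu_\varepsilon(x)\to0$.

The smooth nonnegative measures $R\wedge(dd^c(\psi+u)_\varepsilon)^j$ converge
weakly to $R\wedge\omega_u^j$. We have just shown that their densities converge
to the density of $R\wedge\omega^j$ at almost every point of $Z$. Fatou's lemma
gives \eqref{contact}.
\end{proof}

\vskip .5\baselineskip
\noindent\emph{The proof of Theorem \ref{t1}.}
Write $\omega=d\theta$ with $\theta$ real and bounded. Fix a continuous function
$\zeta:\hM\to[0,1]$ with compact support $L$ such that $\zeta=1$ on $K$. Apply
\eqref{env} to $\varphi=-A\zeta$, so that $u=-A$ on $K$. Put $m=n-k$ and
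\[
E_j=\int_{\hM}(-u)^{j+1}\,T\wedge\omega_u^{\,m-j}\wedge\omega^j,\qquad 0\le j\le m .
\]
These numbers are finite, since $u$ is bounded and has compact support. We claim
that
\begin{equation}\label{chain}
E_j\le CE_{j-1},\qquad 1\le j\le m .
\end{equation}

Let $S=T\wedge\omega_u^{m-j}\wedge\omega^{j-1}$. This is a closed positive
current of bidimension $(1,1)$. Stokes' theorem and the Cauchy--Schwarz
inequality give
\begin{align*}
E_j&=\int(-u)^{j+1}d\theta\wedge S=(j+1)\int(-u)^j\,du\wedge\theta\wedge S\\
&\le C\|\theta\|_\infty\,E_j^{1/2}
\Big(\int(-u)^{j-1}du\wedge d^cu\wedge S\Big)^{1/2}.
\end{align*}
A second integration by parts, together with $dd^cu\le\omega_u$, gives
\[
j\int(-u)^{j-1}du\wedge d^cu\wedge S=\int(-u)^j\,dd^cu\wedge S\le E_{j-1}.
\]
This proves \eqref{chain}.

Now $E_m\ge A^{m+1}\|T\|(K)$, while Lemma \ref{l2} gives
$E_0\le A\|T\|(\Omega)$. Therefore
\[
\|T\|(\Omega)\ge C^{-1}A^{n-k}\|T\|(K).
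\]
By Lemma \ref{l1}, the choice $A=(V/C)^{1/n}$ yields $\vol(\Omega)\le V$ and
\eqref{lelong}. \qed

\vskip .5\baselineskip
For a closed holomorphic $k$-form $\alpha$, the form
$T_\alpha=i^{k^2}\alpha\wedge\bar\alpha$ is closed and positive. Its mass on $E$
is a fixed multiple of $\int_E|\alpha|^2\omega^n$.

\begin{lemma}\label{l3}
Let $0<\delta<1$ and $c>0$. Suppose that for arbitrarily large $V$ there is a set
$\Omega$ with $\vol(\Omega)\le V$ and $\|T_\alpha\|(\Omega)\ge cV^\delta$. Then
$\alpha\notin L^p$ for $0<p\le 2/(1-\delta)$.
\end{lemma}

\begin{proof}
Since $\hM$ has bounded geometry, the sub-mean value inequality shows that a
holomorphic form in $L^p$ is bounded. It then lies in $L^q$ for
$q=2/(1-\delta)$. For every compact set $F$, H\"older's inequality gives
\[
\int_\Omega|\alpha|^2\omega^n\le\int_F|\alpha|^2\omega^n
+V^\delta\,\|\alpha\|^2_{L^q(\hM\setminus F)} .
\]
The last norm tends to $0$ as $F$ exhausts $\hM$. So the left side is
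$o(V^\delta)$, contrary to the hypothesis.
\end{proof}

\vskip .5\baselineskip
\noindent\emph{The proof of Theorem \ref{t2}(1).}
If $\alpha\ne0$, choose $K$ with $\|T_\alpha\|(K)>0$. Theorem \ref{t1} and
Lemma \ref{l3}, with $\delta=1-k/n$, show that $\alpha\notin L^p$ for
$p\le2n/k$. \qed

\section{General coverings}\label{general}

We keep Lemmas \ref{l1} and \ref{l2}, and replace the chain \eqref{chain} by two
other lower bounds.

\begin{theorem}\label{t4}
Suppose that $\omega$ has a primitive of linear growth on $\hM$. There is
$\delta\in(0,1)$ such that Theorem \ref{t1} holds for every compact set $K$ with
$V^\delta$ in place of $V^{1-k/n}$.
\end{theorem}

\begin{proof}
Write $\omega=d\theta$ with $\theta$ real and $|\theta|\le C\rho$. Choose $u$ and
$\Omega$ as in the proof of Theorem \ref{t1}. Put
\[
S=T\wedge\omega^{n-k-1},\qquad f=-u/A,\qquad
\mu(r)=\int_{\{\rho\le r\}}f^2\,\omega\wedge S .
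\]
Fix $r_0\ge1$ with $K\subset\{\rho\le r_0\}$. Since $0\le f\le1$ and $f=1$ on
$K$,
\[
\|T\|(K)\le\mu(r)\le\|T\|(\Omega)\qquad(r\ge r_0).
\]
Lemma \ref{l2} with $j=1$ gives
\[
\int df\wedge d^cf\wedge S=A^{-2}\int(-u)\,dd^cu\wedge S\le A^{-1}\|T\|(\Omega).
\]

Apply Stokes' theorem to $\eta(\rho/r)f^2\,\theta\wedge S$. On the support of
this form we have $|\theta|\le Cr$. The derivative of the cut-off is $O(1/r)$ and
is supported in $\{r<\rho\le2r\}$. The coefficients of the positive form $S$ are
bounded by a multiple of its trace. Hence
\[
\mu(r)\le a\big(\mu(2r)-\mu(r)\big)
+a\,r\,\mu(2r)^{1/2}\big(A^{-1}\|T\|(\Omega)\big)^{1/2},
\]
where $a\ge1$ does not depend on $K$, $A$, $r$ or $T$. It follows that
\begin{equation}\label{rec}
(a+1)\mu(r)\le\Big(a+\frac12\Big)\mu(2r)+\frac{a^2r^2}{2A}\|T\|(\Omega).
\end{equation}

Suppose first that $\|T\|(\Omega)\le A^{1/2}\|T\|(K)$. For
$r_0\le r\le A^{1/4}/(2a)$, the last term of \eqref{rec} is then at most
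$\mu(r)/4$. So in this range
\[
\mu(2r)\ge\lambda\,\mu(r),\qquad\lambda=\frac{4a+3}{4a+2}>1 .
\]
Iterating from $r=r_0$ gives
\[
\|T\|(\Omega)\ge C^{-1}A^{\gamma}\|T\|(K),\qquad
\gamma=\tfrac14\log_2\lambda .
\]
Since $\gamma<1/2$, the same bound holds when
$\|T\|(\Omega)>A^{1/2}\|T\|(K)$. By Lemma \ref{l1} we may take
$\delta=\gamma/n$.
\end{proof}

\vskip .5\baselineskip
\noindent\emph{The proof of Theorem \ref{t2}(2) and (3).}
Part (2) follows from Theorem \ref{t4} and Lemma \ref{l3}, with
$p_0=2/(1-\delta)$.

For (3), choose a small open ball $B$ on which $dd^cw\ge c\,\omega$ for some
$c>0$. Choose a continuous function $\zeta:\hM\to[0,1]$ with compact support $L$
such that $\zeta=1$ on $B$. With $s_A$ and $r_A$ as in \eqref{sub}, set
\[
b_A=1+\sup_{\{\rho\le3r_A\}}w,\qquad t_A=\frac{A}{b_A-\inf_Lw}.
\]
Define
\[
v=\max\big(t_A(w-b_A),\,s_A\big)\quad\text{on }\{\rho<3r_A\},
\qquad v=0\quad\text{elsewhere}.
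\]
The maximum is $0$ on $\{2r_A\le\rho<3r_A\}$, so $v$ is a continuous
nonpositive $\omega$-psh function. On $L$ we have $v=t_A(w-b_A)$, and this lies
in $[-A,0)$.

Apply \eqref{env} to $\varphi=\zeta v$. Then $v\le u\le\zeta v$, so $u=v$ on $B$.
In particular $B\subset\Omega$, and $\omega_u\ge c\,t_A\,\omega$ on $B$. Lemma
\ref{l2} with $j=n-k$ gives
\[
\|T_\alpha\|(\Omega)\ge(c\,t_A)^{n-k}\,\|T_\alpha\|(B).
\]
If $\alpha\neq0$, then $\|T_\alpha\|(B)>0$ by the identity theorem. Recall also
that $\vol(\Omega)\le CA^n$.

If $w$ is bounded above, then $t_A\ge A/C$, and Lemma \ref{l3} applies with
$\delta=1-k/n$. If $w$ has at most logarithmic growth, then
$t_A\ge A/(C\log(1+A))$, and Lemma \ref{l3} applies with every positive
$\delta<1-k/n$. \qed

\vskip .5\baselineskip
\noindent\emph{The proof of Theorem \ref{t3}.}
Let $G=\pi_1(M)$, and let $\alpha\ne0$ be a closed holomorphic $1$-form in
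$L^p(\tM)$ with $p<2n$. Since $\alpha$ is bounded, we may assume $p\ge2$. Write
$\alpha=df$ and $f_g=f\circ g$ for $g\in G$. By the sub-mean value inequality,
\begin{equation}\label{sum}
\sum_{g\in G}|df_g|^p\le C\qquad\text{on }\tM .
\end{equation}

For $I=(g_1,\dots,g_r)\in G^r$ put $\beta_I=df_{g_1}\wedge\dots\wedge df_{g_r}$.
Let $r\ge1$ be the largest integer for which some $\beta_I$ is not identically
zero, and fix such an index $I_0=(g_1,\dots,g_r)$. Write
\[
\beta=\beta_{I_0},\qquad U=\{\beta\ne0\},\qquad
\Phi=(f_{g_1},\dots,f_{g_r}):\tM\to\C^r .
\]

Suppose that $r=n$. By \eqref{sum}, the map $\Phi$ is Lipschitz. Hence
$w=\log(1+|\Phi|^2)$ is a smooth plurisubharmonic function of at most logarithmic
growth, and it is strictly plurisubharmonic on $U$. Theorem \ref{t2}(3) gives
$\alpha=0$, a contradiction.

Now suppose that $r<n$. The function $N=\sum_{I\in G^r}|\beta_I|^p$ is
$G$-invariant, and it is bounded by \eqref{sum}. Put $h=|\beta|^p/N$ on $U$ and
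$h=0$ elsewhere. We need two properties of $h$.

First, $h$ is integrable. The forms $g^*\beta$ are the forms $\beta_I$ for the
distinct indices $I=(g_1g,\dots,g_rg)$. So $\sum_g h\circ g\le1$, and
$\int_{\tM}h\,\omega^n\le\vol(M)$.

Second, $h$ is positive and locally constant on the fibres of $\Phi|_U$. Indeed,
since $r$ is maximal, every $f_g$ is locally a holomorphic function of $\Phi$ on
$U$. Thus locally $\beta_I=(J_I\circ\Phi)\,\beta$ for holomorphic functions
$J_I$, and $h=\big(\sum_I|J_I\circ\Phi|^p\big)^{-1}$.

On $U$ we have $h^{1-2/p}|\beta|^2=hN^{2/p}\le Ch$. Fubini's theorem for the
submersion $\Phi|_U$ therefore gives
\[
\int_{\C^r}\Big(\int_{\Phi^{-1}(y)\cap U}h^{1-2/p}\,\omega^{n-r}\Big)dy
\le C\int_U h^{1-2/p}|\beta|^2\,\omega^n<\infty .
\]
So for almost every $x\in U$, the inner integral is finite at $y=\Phi(x)$. Let
$Z_x$ be the irreducible component of $\Phi^{-1}(y)$ through such a point $x$. It
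is a closed analytic set of dimension $n-r>0$. The subset $Z_x\cap U$ is
connected and has full measure in $Z_x$, and $h$ is a positive constant on it.
Hence $Z_x$ has finite volume.

By Lelong's inequality and bounded geometry, the volume of $Z_x$ in a unit ball
centred at any of its points has a uniform positive lower bound. Thus $Z_x$ is
compact. Almost every point of $\tM$ therefore lies on a compact subvariety of
positive dimension, and $\pi_1(M)$ is not generically large. \qed

\vskip .5\baselineskip
\noindent\emph{The proof of Corollary \ref{c1}.}
We use Hodge theory with coefficients in a flat Hilbert bundle \cite{Mok95}. A
nonzero class in $\overline H^1(\pi_1(M),\sigma)$ is represented by a nonzero
equivariant harmonic $\cH$-valued $1$-form on $\tM$. By the K\"ahler identities,
its $(1,0)$ part and the conjugate of its $(0,1)$ part are closed and
holomorphic. The conjugate representation is also of type $\ell^p$. So we may
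assume that there is a nonzero equivariant closed holomorphic $\cH$-valued
$1$-form $a$.

Choose $v$ as in the definition of type $\ell^p$ such that
$\alpha=\langle a,v\rangle$ is not zero. By the closed graph theorem,
\[
\sum_g|\langle\sigma(g)v',v\rangle|^p\le C\|v'\|^p\qquad(v'\in\cH).
\]
Integrating this over a relatively compact fundamental domain shows that
$\alpha\in L^p(\tM)$. This contradicts Theorem \ref{t3}. \qed

\section{Quadratic isoperimetric inequality}\label{quadratic}

Let $G$ be a finitely presented group with a finite symmetric generating set and
word length $|\cdot|$. For a word $w=s_1\cdots s_m$ representing the identity,
put $d_i=|s_1\cdots s_i|$ for $1\le i\le m$, and $d_0=0$. In the terminology of
\cite{CY17}, the group satisfies a \emph{radial isoperimetric inequality of
degree $q$} if
\begin{equation}\label{rad}
\Area(w)\le C\sum_{i=1}^m(d_i+1)^{q-1}
\end{equation}
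for all such words. The following observation is elementary and may be known.

\begin{proposition}\label{radial}
Let $q\ge1$. The inequality \eqref{rad} holds if and only if the Dehn function of
$G$ is $O(m^q)$.
\end{proposition}

\begin{proof}
Since $d_i\le m$, the inequality \eqref{rad} implies the bound on the Dehn
function. For the converse, cut $w$ into blocks at the indices
\[
i_0=0,\qquad i_{l+1}=\min\{m,\ i_l+\lfloor d_{i_l}/2\rfloor+1\}.
\]
Consider one block, and write $d=d_{i_l}$ and $\lambda=i_{l+1}-i_l$. Then
\[
(d+1)/2\le\lambda\le d/2+1 .
\]
For the last block, the lower bound holds because $d_m=0$ forces
$\lambda\ge\max(d,1)$. For $i_l<i\le i_{l+1}$ we have
\[
d_i+1\ge\max(1,d/2)\ge(d+1)/3 .
\]

Join each cut point to the identity by a geodesic. This closes the block to a
loop of length at most $2(d+\lambda)\le3(d+1)$. The area of that loop is at most
\[
C(d+1)^q\le C'\sum_{i_l<i\le i_{l+1}}(d_i+1)^{q-1}.
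\]
The word $w$ is freely equal to the product of these loops. Summing over the
blocks gives \eqref{rad}.
\end{proof}

\vskip .5\baselineskip
\noindent\emph{The proof of Corollary \ref{c2}.}
By Proposition \ref{radial}, the group $\pi_1(M)$ satisfies \eqref{rad} with
$q=2$. Theorem 1.4 of \cite{CY17} states that, under this condition, a closed
$2$-form on $M$ that is exact on $\tM$ has a smooth primitive of linear growth
there. The inequality $(-1)^n\chi(M)\ge0$ now follows from \cite{JZ00,CX01}, and
the vanishing follows from Theorem \ref{t2}(2). \qed

\end{document}
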